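\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
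\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hypercomplex structures on real semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C15, 53C26, 22E46, 14M17.}
\keywords{Hypercomplex structure, reductive Lie algebra, special linear group, complex product structure.}

\begin{document}

\begin{abstract}
We determine which real simple Lie groups admit a left-invariant hypercomplex structure, except for the groups $\SL(4k+3,\R)$ with $k\geq1$. First, we prove that a real reductive Lie algebra can be hypercomplex only if its compact form is. In the semisimple case this forces every simple ideal of the complexification to be of type $A_{2n}$. Second, we construct a left-invariant hypercomplex structure on $\SL(4k+1,\R)$ for all $k\geq 1$. For the undecided family we obtain a parity obstruction, which contains the known non-existence theorem for $\SL(3,\R)$.
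\end{abstract}

\maketitle

\section{Introduction}

A hypercomplex structure on a manifold consists of three complex structures $J_1,J_2,J_3$ which multiply like the imaginary quaternion units. Lie groups provide many examples. On a Lie group, the existence of a left-invariant structure is a question about the Lie algebra.

For compact groups this question is settled. Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} and Joyce \cite{Joyce} constructed such structures on the product of any compact semisimple group with a suitable torus. Dimitrov and Tsanov \cite{DT} classified all left-invariant hypercomplex structures on compact groups. In particular, they showed that the groups $\SU(2n+1)$ are the only compact simple examples (see also \cite{Pham} for an elementary treatment of $\SU(2)^4$). Their starting point is that every left-invariant complex structure on a compact group is regular, hence described by root data. By Snow \cite{Snow}, regularity also holds for groups of inner type. It fails in general: there are non-regular complex structures on $\SL(2n+1,\R)$ and on $\SL(2,\C)$ \cite{Sasaki,FGM,KM}.

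Much less is known about non-compact semisimple groups. The groups $\SL(2n+1,\C)$ are hypercomplex, by Ivanov and Tsanov \cite{IT} and by Andrada, Garrone and Tolcachier \cite{AGT}. The latter authors also proved that $\SL(3,\R)$ has no left-invariant hypercomplex structure. They did so by a case analysis based on Sasaki's list \cite{Sasaki} of its complex structures. We know of no such list in higher rank, and of no other non-existence theorem for a simple group of outer type.

Our first aim is an obstruction valid for all real reductive Lie algebras, with no regularity assumption. We prove that if such an algebra is hypercomplex, then the number of simple roots fixed by the opposition involution $-w_0$ is at most the dimension of the centre (see Theorem \ref{thm:main}). This is exactly the condition known for compact groups, so it is sharp. It excludes every semisimple group whose complexified Lie algebra has a simple ideal not of type $A_{2n}$, and it applies to complex product structures as well. The proof attaches a Levi subgroup to an arbitrary decomposition of a reductive Lie algebra into two complementary subalgebras (see Proposition \ref{prop:levi}). It uses the local structure theorem of Brion, Luna and Vust \cite{BLV}, and a homotopy argument in the style of Onishchik's work on factorizations \cite{On}.

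Our second aim concerns the real forms of type $A_{2n}$. We show that, in contrast with $\SL(3,\R)$, the groups $\SL(4k+1,\R)$ do admit left-invariant hypercomplex structures (see Corollary \ref{cor:sl}). As a result, a real simple Lie algebra other than $\fsl(4k+3,\R)$, $k\geq1$, is hypercomplex if and only if it is one of
\[
\su(p,q)\ \ (p+q\text{ odd}),\qquad \fsl(2n+1,\C),\qquad \fsl(4k+1,\R)
\]
(see Theorem \ref{thm:class}). We do not decide the case of $\fsl(4k+3,\R)$ with $k\geq 1$. In Section \ref{sec:last} we show that all but finitely many of the complex structures in a hypercomplex structure on it would have to be non-regular. The same argument gives a short proof of the theorem of \cite{AGT} on $\SL(3,\R)$.

\section{Preliminaries}

\subsection{Hypercomplex structures and pencils of subalgebras}

Let $\g_0$ be a real Lie algebra, $\g$ its complexification and $\sigma$ the conjugation of $\g$. An endomorphism $J$ of $\g_0$ with $J^2=-\Id$ is a complex structure if its $(-i)$-eigenspace is a subalgebra of $\g$. A hypercomplex structure is a triple of complex structures with $J_1J_2=-J_2J_1=J_3$. We then write $J_a=\sum a_\alpha J_\alpha$ for $a\in S^2$. A complex product structure \cite{AS} is a complex structure together with an anticommuting involution whose eigenspaces are subalgebras. In both cases there is a torsion-free connection $\nabla\colon\g_0\times\g_0\to\g_0$ such that each $\nabla_x$ commutes with the given endomorphisms (\cite{Ob} and \cite[Section 5]{AS}).

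Let $\ell_t\subset\C^2$ be the line corresponding to $t\in\PP^1$, with $\ell_t=\C(1,t)$ for $t\in\C$. A \emph{pencil} on $\g$ is a linear identification $\g=E\otimes\C^2$ for which every $\q_t:=E\otimes\ell_t$ is a subalgebra. Clearly $\g=\q_t\oplus\q_s$ for $t\neq s$. The $\q_t$ are the fibres of the bundle $E\otimes\mathcal O(-1)$, and restriction gives an isomorphism
\begin{equation}\label{eq:sections}
\g^*\cong H^0(\PP^1,E^*\otimes\mathcal O(1)).
\end{equation}

\begin{lemma}\label{lem:pencil}
A hypercomplex or complex product structure on $\g_0$ determines a pencil on $\g$. In the hypercomplex case the $\q_t$ are the $(-i)$-eigenspaces of the $J_a$, and $\sigma\q_t=\q_{t^*}$, where $t\mapsto t^*$ is an antiholomorphic involution without fixed points.
\end{lemma}

\begin{proof}
The given endomorphisms generate a copy of $M_2(\C)$ in $\operatorname{End}(\g)$, so $\g=E\otimes\C^2$. Each $\nabla_x$ commutes with $M_2(\C)$ and therefore preserves $\q_t$. Since $[x,y]=\nabla_xy-\nabla_yx$, the space $\q_t$ is a subalgebra. In the hypercomplex case, sending $a$ to the $(-i)$-eigenline of $J_a$ in $\C^2$ identifies $S^2$ with $\PP^1$, and $\sigma$ induces $a\mapsto -a$.
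\end{proof}

\subsection{Algebraic groups}\label{sub:alg}

Let $\g$ be a complex reductive Lie algebra with centre of dimension $c$. We take as its group $G=G_{ss}\times(\C^*)^c$, with $G_{ss}$ simply connected. Let $V_\nu$ be the irreducible $G$-module of highest weight $\nu$. The following facts are standard (see \cite{Bo,Ti}).

The ring $\C[G]$ is factorial, and its units are the scalar multiples of characters. It decomposes as $\bigoplus_\nu V_\nu^*\otimes V_\nu$. We say that a nonzero function has \emph{type} $\nu$ if it lies in the summand indexed by $\nu$. The product of two functions of types $\nu$ and $\nu'$ has a nonzero component of type $\nu+\nu'$.

The \emph{hull} of a subalgebra $\q\subset\g$ is the smallest algebraic subgroup $A$ whose Lie algebra $\fa$ contains $\q$. It is connected, and it preserves every $\q$-invariant subspace of a $G$-module. In particular it normalizes $\q$. Moreover $[\fa,\fa]=[\q,\q]$. We denote by $A^1$ the preimage of the unipotent part of $A/[A,A]$, and by $\fa^1$ its Lie algebra. Then $A/A^1$ is a torus, and every torus in $A^1$ lies in $[A,A]$.

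We need the local structure theorem in the following form. Let $v_+\in V=V_\lambda$ be a highest weight vector and $\xi_-\in V^*$ a lowest weight vector with $\la\xi_-,v_+\ra=1$. The stabilizers $P^+$ of $[v_+]$ and $P^-$ of $[\xi_-]$ are opposite parabolic subgroups. Write $P^\pm=LU^\pm$, where $L=P^+\cap P^-$.

\begin{theorem}[{\cite{BLV}; see also \cite[\S4]{Ti}}]\label{thm:BLV}
The set
\[
\Sigma=\{[y]\in\PP(V):\la\xi_-,y\ra\neq0,\ \la\fu^+\xi_-,y\ra=0\}
\]
is an $L$-stable affine space containing $[v_+]$. The action map $U^-\times\Sigma\to\{[y]:\la\xi_-,y\ra\neq0\}$ is an isomorphism.
\end{theorem}

Exchanging the roles of $V$ and $V^*$, we get an $L$-stable affine space $\Sigma'\ni[\xi_-]$ with $U^+\times\Sigma'\cong\{[\eta]\in\PP(V^*):\la\eta,v_+\ra\neq0\}$.

\subsection{The opposition involution}\label{sub:opp}

Let $\Pi$ be the set of simple roots of $\g$, and let $\iota=-w_0$ act on $\Pi$. We denote by $\kappa(\g)$ the number of fixed points of $\iota$. It is additive over simple ideals, and its values are
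\[
\begin{array}{c|ccccccccccc}
 &A_{2n}&A_{2n+1}&B_n&C_n&D_{2n}&D_{2n+1}&E_6&E_7&E_8&F_4&G_2\\ \hline
\kappa&0&1&n&n&2n&2n-1&2&7&8&4&2
\end{array}
\]

Let $\Theta\subset\Pi$ be $\iota$-stable. Let $\mathcal P_\Theta$ be the conjugacy class of parabolic subgroups whose Levi factors have simple roots $\Theta$. Parabolic subgroups are connected and self-normalizing. Hence the vector space and the homotopy group
\[
\z:=\p/[\p,\p],\qquad M:=\pi_3(P)
\]
are independent of $P\in\mathcal P_\Theta$ up to canonical isomorphism. Let $\rho_P\colon\p\to\z$ be the projection.

If $P^\pm\in\mathcal P_\Theta$ are opposite and $L=P^+\cap P^-$, then each of $P^\pm$ identifies $\fl/[\fl,\fl]$ with $\z$ and $\pi_3(L)$ with $M$. The two identifications differ by an involution $w$ of $\z$ and of $M$. This involution does not depend on the pair, and it is induced by a representative of $w_0$.

The space $\z^*$ is the direct sum of the dual of the centre, on which $w$ is trivial, and the span of the fundamental weights $\omega_\alpha$ with $\alpha\notin\Theta$, on which $w\omega_\alpha=-\omega_{\iota\alpha}$. The group $M$ has a canonical basis indexed by the connected components of $\Theta$, and $w$ permutes it as $\iota$ does. Therefore
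\begin{align}
\tr(w|\z)&=c-\#\{\alpha\in\Pi\setminus\Theta:\iota\alpha=\alpha\},\label{eq:trz}\\
\tr(w|M)&=\#\{\iota\text{-stable components of }\Theta\}.\label{eq:trM}
\end{align}

\section{Non-existence of invariant hypercomplex structures on reductive groups}

We first study a single decomposition of $\g$ into two subalgebras. In Subsection \ref{sub:main} we apply the result to pairs of members of a pencil.

\subsection{Decompositions of a reductive Lie algebra}

Let $\g=\q\oplus\q'$ be a vector space direct sum of two subalgebras, with hulls $A$ and $A'$. For $g\in G$, let $\Delta(g)$ be the determinant, in fixed bases, of the map
\[
\q\oplus\q'\to\g,\qquad (x,x')\mapsto\Ad_gx+x'.
\]
We call a nonzero $f\in\C[G]$ \emph{semi-invariant} if $f(a'ga)=\chi'(a')f(g)\chi(a)$ for some characters $\chi'$ of $A'$ and $\chi$ of $A$. The function $\Delta$ is semi-invariant. So are its prime factors, since $A$ and $A'$ are connected.

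\begin{lemma}\label{lem:semi}
We have $A'A=\{\Delta\neq0\}$. A semi-invariant $f$ has no zeros on this set. It has the form $f(g)=\la\xi,gv\ra$, where, for some $\nu$, the vector $v\in V_\nu$ is an eigenvector of $A$ and $\xi\in V_\nu^*$ is an eigenvector of $A'$.
\end{lemma}

\begin{proof}
If $\Delta(g)\neq0$, then the double coset $A'gA$ is open. As $G$ is irreducible, there is only one open double coset, which proves the first claim. It follows that a semi-invariant does not vanish on $A'A$ and is determined up to a scalar by its characters.

Take a nonzero component of $f$, of type $\nu$ say, and write it as $g\mapsto\tr(\Phi g)$ with $\Phi\in\operatorname{End}(V_\nu)$. It is semi-invariant with the same characters as $f$. Choose nonzero vectors $v\in\operatorname{Im}\Phi$ and $\xi\in\operatorname{Im}\Phi^t$. They are eigenvectors, and $\la\xi,gv\ra$ is a semi-invariant with these same characters. Hence it is a multiple of $f$.
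\end{proof}

\begin{proposition}\label{prop:levi}
Let $\lambda$ be the type of $\Delta$. There are opposite parabolic subgroups $P^\pm$, with $P^+$ the stabilizer of a highest weight line in $V_\lambda$, such that the following hold for $L=P^+\cap P^-$, $\q_L=\q\cap\fl$ and $\q'_L=\q'\cap\fl$.
\begin{enumerate}
\item[(i)] $\q+\p^-=\q'+\p^+=\g$, and $\fl$ contains $\fa\cap\p^-$, $\fa'\cap\p^+$ and $\fa\cap\fa'$.
\item[(ii)] $[\fl,\fl]\subset[\q,\q]+[\q',\q']$, and $\fl/[\fl,\fl]$ is the direct sum of the images of $\q_L$ and $\q'_L$.
\item[(iii)] $\pi_3(L)$ is the direct sum of the images of $\pi_3(Q)$ and $\pi_3(Q')$, where $Q$ and $Q'$ are the simply connected Lie groups of $\q_L$ and $\q_L'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Delta(g)=\la\xi,gv\ra$ as in Lemma \ref{lem:semi}, with $v\in V=V_\lambda$. Let $Y\subset\PP(V)$ and $Y'\subset\PP(V^*)$ be the closures of the $G$-orbits of $[v]$ and $[\xi]$. Let $\hat\fa\supset\fa$ and $\hat\fa'\supset\fa'$ be the stabilizers of these two points in $\g$. Since $\hat\fa+\hat\fa'=\g$, the $G$-orbit of $([v],[\xi])$ is open in $Y\times Y'$.

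We use the notation of Theorem \ref{thm:BLV}. The only closed $G$-orbit in $\PP(V)$ is $G[v_+]$, so $[v_+]\in Y$. Similarly $[\xi_-]\in Y'$. Put $S=\Sigma\cap Y$ and $S'=\Sigma'\cap Y'$. These varieties are irreducible, since $U^-\times S$ is open in $Y$ and $U^+\times S'$ is open in $Y'$. Consider the equivariant map
\[
G\times_L(\Sigma\times\Sigma')\to\PP(V)\times\PP(V^*),\qquad [g,y,\eta]\mapsto(gy,g\eta).
\]
Since $\fu^+$ kills $v_+$ and $\fu^-$ kills $\xi_-$, Theorem \ref{thm:BLV} shows that it is \'etale at $[1,[v_+],[\xi_-]]$. By base change, the map $G\times_L(S\times S')\to Y\times Y'$ is \'etale on a non-empty $G$-stable open set. The image of this set meets the open orbit. After conjugating $P^\pm$, we may thus assume that $([v],[\xi])\in S\times S'$ and that the map is \'etale at $[1,[v],[\xi]]$. This point then has an open $G$-orbit, and its stabilizer in $\g$ is $\hat\fa\cap\hat\fa'$. Consequently,
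\begin{equation}\label{eq:slice}
\hat\fa\cap\hat\fa'\subset\fl,\qquad\text{and}\qquad L\cdot([v],[\xi])\text{ is open in }S\times S'.
\end{equation}

In particular $L[v]$ is open in $S$. So $P^-[v]$ is open in $Y$, that is, $\hat\fa+\p^-=\g$. Moreover $\hat\fa=\q\oplus(\hat\fa\cap\q')\subset\q+\fl$ by \eqref{eq:slice}, whence $\q+\p^-=\g$. Since $S$ is an $L$-stable slice for the free action of $U^-$, the stabilizer of $[v]$ in $P^-$ lies in $L$. Thus $\hat\fa\cap\p^-\subset\fl$. The same arguments apply to $\q'$ and $\p^+$, and (i) follows.

By (i), $\dim\q_L=\dim\q-\dim\fu^+$ and $\dim\q_L'=\dim\q'-\dim\fu^-$. Hence $\dim\q_L+\dim\q'_L=\dim\fl$. The function
\[
([y],[\eta])\mapsto\frac{\la\eta,y\ra}{\la\xi_-,y\ra\la\eta,v_+\ra}
\]
is regular and $L$-invariant on $S\times S'$. By \eqref{eq:slice} it is constant, and its value at $([v_+],[\xi_-])$ is $1$. Therefore $\Delta(g)=\la\xi,gv\ra\neq0$ for all $g\in L$. This gives $\Ad_g\q_L\cap\q'_L=0$, and so $\fl=\Ad_g\q_L\oplus\q_L'$ for all $g\in L$.

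It follows that every orbit of $Q'\times Q$ on $L$ is open, with discrete stabilizers. As $L$ is connected, the action is transitive, and the map $Q'\times Q\to L$, $(a',a)\mapsto a'a^{-1}$, is a universal covering. This proves (iii).

Let $\s\subset\q_L$ and $\s'\subset\q'_L$ be Levi subalgebras. A simply connected complex Lie group is homotopy equivalent to a compact group whose real dimension is the complex dimension of a Levi subalgebra. Comparing the top degrees of the homology of $Q'\times Q$ and of the universal cover of $L$, we get $\dim\s+\dim\s'=\dim[\fl,\fl]$. Hence $[\fl,\fl]=\s\oplus\s'$. Together with $\fl=\q_L\oplus\q'_L$, this gives (ii).
\end{proof}

\subsection{The obstruction}\label{sub:main}

\begin{theorem}\label{thm:main}
Let $\g_0$ be a real reductive Lie algebra with centre of dimension $c$ and complexification $\g$. If $\g_0$ admits a hypercomplex structure or a complex product structure, then
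\[
\kappa(\g)\leq c.
\]
In particular, if $\g_0$ is semisimple, then every simple ideal of $\g$ is isomorphic to some $\fsl(2n+1,\C)$.
\end{theorem}

\begin{proof}
Let $\{\q_t\}$ be the pencil given by Lemma \ref{lem:pencil}, and let $A_t$ be the hull of $\q_t$. We divide the proof into five steps.

\smallskip
\noindent(1) \emph{The class of parabolic subgroups.} For $t,s\in\C$ let $\Delta_{t,s}(g)$ be the determinant of the map
\[
E\oplus E\to\g,\qquad(e,e')\mapsto\Ad_g(e\otimes(1,t))+e'\otimes(1,s).
\]
It is a polynomial in $(t,s)$ with values in a finite-dimensional subspace of $\C[G]$. By Lemma \ref{lem:semi}, for each $t\neq s$ it has exactly one nonzero component in $\bigoplus V_\nu^*\otimes V_\nu$. Since $\C^2$ is irreducible, the type $\lambda$ of $\Delta_{t,s}$ does not depend on $(t,s)$. From $\Delta_{s,t}(g)=\pm\Delta_{t,s}(g^{-1})$ we obtain $\lambda=-w_0\lambda$.

Thus the set $\Theta$ of simple roots orthogonal to $\lambda$ is $\iota$-stable. The groups $P^\pm$ given by Proposition \ref{prop:levi} for any pair $(\q_t,\q_s)$ belong to $\mathcal P_\Theta$. We use the notation $\z,M,\rho_P,w$ of Subsection \ref{sub:opp}.

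\smallskip
\noindent(2) \emph{Choice of three members of the pencil.} Call $P\in\mathcal P_\Theta$ \emph{$t$-generic} if $\q_t+\p=\g$. Such subgroups exist by Proposition \ref{prop:levi}(i), and they form the open $A_t$-orbit in $\mathcal P_\Theta$. For a $t$-generic $P$, put
\[
\check\z_t=\rho_P(\fa_t^1\cap\p),\qquad \z_t=\rho_P(\q_t\cap\p),\qquad\hat\z_t=\rho_P(\fa_t\cap\p).
\]
Let $M_t\subset M$ be the image of $\pi_3$ of the simply connected group of $\q_t\cap\p$. These four objects do not depend on $P$, because $A_t$ normalizes $\fa_t^1$, $\q_t$ and $\fa_t$. We have
\[
\check\z_t\subset\z_t\subset\hat\z_t.
\]
For the first inclusion, note that $\check\z_t$ is the image of the Lie algebra of a maximal torus of $A_t^1\cap P$. This Lie algebra lies in $[\fa_t,\fa_t]\subset\q_t$.

The spaces $\check\z_t$ and $\hat\z_t$ are Lie algebras of subtori of $P/[P,P]$. So the triple $(\check\z_t,\hat\z_t,M_t)$ takes only countably many values. For each $\nu$, let
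\[
W_{\nu,t}=\{y\in V_\nu:[\q_t,\q_t]y=0\}.
\]
This is the kernel of a matrix depending polynomially on $t$, so it has its minimal dimension for all but finitely many $t$. Since $\C$ is uncountable, there is a set $\mathcal T\subset\C$ of three points such that:
\begin{itemize}
\item the triple $(\check\z_t,\hat\z_t,M_t)$ has the same value $(\check\z,\hat\z,M_0)$ for all $t\in\mathcal T$;
\item $W_{\nu,t}$ has minimal dimension for all $\nu$ and all $t\in\mathcal T$.
\end{itemize}

Let $t\neq s$ be in $\mathcal T$, and apply Proposition \ref{prop:levi} to $(\q,\q')=(\q_t,\q_s)$. Then $P^-$ is $t$-generic, $P^+$ is $s$-generic, and $\rho_{P^-}=w\rho_{P^+}$ on $\fl$. Therefore
\begin{equation}\label{eq:split}
\z=\z_t\oplus w\z_s,\qquad M=M_0\oplus wM_0.
\end{equation}
As the first equality holds for all pairs in $\mathcal T$, each $\z_t$ with $t\in\mathcal T$ has dimension $\frac12\dim\z$.

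\smallskip
\noindent(3) \emph{Reduction.} By \eqref{eq:split}, $\tr(w|M)=0$. By \eqref{eq:trM}, no component of $\Theta$ is $\iota$-stable, so $\iota$ fixes no root in $\Theta$. Hence \eqref{eq:trz} reads $\tr(w|\z)=c-\kappa(\g)$.

Suppose that this number is negative. Then the $(-1)$-eigenspace of $w$ in $\z$ has dimension greater than $\frac12\dim\z$. Fixing $t\in\mathcal T$, we can therefore choose
\[
x\in\z_t,\qquad x\neq0,\qquad wx=-x.
\]
We will derive a contradiction.

\smallskip
\noindent(4) \emph{Vanishing of characters.} Let $P$ be $t$-generic, and let $\tilde x\in\q_t\cap\p$ satisfy $\rho_P(\tilde x)=x$. Let $\nu$ be a dominant weight orthogonal to $\Theta$. We claim that $\tilde x$ annihilates every eigenvector of $\q_t$ in $V_\nu$. We may assume that there is such an eigenvector.

Since $\iota\Theta=\Theta$, the group $P$ stabilizes a line $\C\eta\subset V_\nu^*$. Let $-\chi_0$ be the character of $\p$ on this line. If $y\in V_\nu$ is an eigenvector of $\q_t$, then $\la\eta,y\ra\neq0$. Otherwise $y$ would be orthogonal to $A_tP\eta$, hence to $G\eta$, which spans $V_\nu^*$. It follows that $\q_t\cap\p$ acts on every such $y$ by $\chi_0$. We must show that $\chi_0(\tilde x)=0$.

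The spaces $W_{\nu,u}$ of minimal dimension are fibres of a subbundle $W$ of the trivial bundle $V_\nu\times\PP^1$. Its rank is positive, since $W_{\nu,t}\neq0$. By continuity, the fibre $W_u$ is $\q_u$-invariant for every $u\in\PP^1$. The traces on these fibres form a global section of $E^*\otimes\mathcal O(1)$. By \eqref{eq:sections}, there is a single $\theta\in\g^*$ such that
\[
\theta(z)=\frac{\tr(z|W_u)}{\dim W_u}\qquad\text{for all }u\in\PP^1,\ z\in\q_u.
\]
The algebra $\q_t$ acts on $W_t=W_{\nu,t}$ by commuting operators, so each of its weights there is the character of an eigenvector. Thus $\theta(\tilde x)=\chi_0(\tilde x)$. Also, $\theta$ vanishes on $[\q_u,\q_u]=[\fa_u,\fa_u]$ for all $u$. In particular $\theta|_{\fa_u}$ is $A_u$-invariant.

Let $u\neq u'$ be in $\mathcal T$, and let $P^\pm$ and $L$ be attached to $(\q_u,\q_{u'})$. By Proposition \ref{prop:levi}(ii), $\theta$ vanishes on $[\fl,\fl]$. So $\theta|_\fl=\mu_{u,u'}\circ\rho_{P^-}$ for some $\mu_{u,u'}\in\z^*$. Since $\fa_u\cap\p^-\subset\fl$, the restriction of $\theta$ to $\fa_u\cap\p^-$ factors through $\rho_{P^-}$. By $A_u$-invariance there is $\mu_u\in\hat\z^*$, \emph{depending only on $u$}, such that $\theta=\mu_u\circ\rho_R$ on $\fa_u\cap\mathfrak r$ for every $u$-generic $R$ with Lie algebra $\mathfrak r$. Using both $\fa_u\cap\p^-\subset\fl$ and $\fa_{u'}\cap\p^+\subset\fl$, we obtain
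\[
\mu_{u,u'}=\mu_u\ \text{ on }\hat\z,\qquad\mu_{u,u'}=\mu_{u'}\circ w\ \text{ on }w\hat\z.
\]
Now $x=-wx$ lies in $\hat\z\cap w\hat\z$. Hence $\mu_u(x)=-\mu_{u'}(x)$ for all $u\neq u'$ in $\mathcal T$. As $\mathcal T$ has three elements, all these numbers vanish. Thus $\chi_0(\tilde x)=\theta(\tilde x)=\mu_t(x)=0$, which proves the claim.

\smallskip
\noindent(5) \emph{The contradiction.} Choose $s\in\mathcal T\setminus\{t\}$, and let $P^\pm$ and $L$ be attached to $(\q_t,\q_s)$. Choose $\tilde x\in\q_t\cap\fl$ with $\rho_{P^-}(\tilde x)=x$.

Let $f$ be a prime factor of $\Delta_{t,s}$ or a character of $G$. The type of $f$ is orthogonal to $\Theta$. For a character this is clear. For a prime factor it holds because the types of the prime factors are dominant and, counted with multiplicity, add up to $\lambda$ on the semisimple part. By Lemma \ref{lem:semi} and step (4), the character by which $A_t$ acts on $f$ has differential vanishing at $\tilde x$.

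Consider the torus
\[
Z=\bigl(A_s/A_s^1\times A_t/A_t^1\bigr)\big/\{(h^{-1},h):h\in A_s\cap A_t\}.
\]
A character of $Z$ is a pair $(\chi',\chi)$ of characters of $A_s$ and $A_t$ which agree on $A_s\cap A_t$. It defines an invertible regular function $a'a\mapsto\chi'(a')\chi(a)$ on $A_sA_t=\{\Delta_{t,s}\neq0\}$. Since $\C[G]$ is factorial, this function is a scalar times a product of integer powers of functions $f$ as above. Hence $d\chi(\tilde x)=0$.

So $(0,\tilde x)$ maps to zero in the Lie algebra of $Z$. In other words, there is $y\in\fa_s\cap\fa_t$ with
\[
y\in\fa_s^1,\qquad\tilde x-y\in\fa_t^1.
\]
By Proposition \ref{prop:levi}(i), $y\in\fl$. Setting $\bar y=\rho_{P^-}(y)$, we get
\[
\bar y\in w\check\z\subset w\z_s,\qquad x-\bar y\in\check\z\subset\z_t.
\]
Then $\bar y\in\z_t\cap w\z_s=0$ by \eqref{eq:split}. Hence $x\in\check\z\subset\z_s$, and so $x=-wx\in\z_t\cap w\z_s=0$. This is a contradiction, and $\kappa(\g)\leq c$ follows. The last assertion of the theorem is read off from the table in Subsection \ref{sub:opp}.
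\end{proof}

Let $\mathfrak k$ be a compact semisimple Lie algebra of rank $r$. It is known that $\R^{2d-r}\oplus\mathfrak k$ is hypercomplex, where $d$ is the number of $\su(2)$ summands in the Joyce decomposition \cite{SSTV,Joyce,DT}. The integer $d$ is the dimension of the $(-1)$-eigenspace of $w_0$, which is the number of $\iota$-orbits in $\Pi$. Thus $2d-r=\kappa(\mathfrak k^\C)$, and Theorem \ref{thm:main} is sharp for every root system.

\begin{corollary}
If a real reductive Lie algebra admits a hypercomplex structure, then so does the compact real form of its complexification.
\end{corollary}

\begin{proof}
Write the compact form as $\R^{c-\kappa}\oplus(\R^\kappa\oplus\mathfrak k)$, which is possible by Theorem \ref{thm:main}. The second summand is hypercomplex. Hence $4$ divides $c-\kappa$, and the first summand is hypercomplex too.
\end{proof}

\begin{remark}
The algebras $\fsl(2n+1,\R)$ and $\fsl(2n+1,\C)$ carry complex product structures \cite{IT,AGT}. By Theorem \ref{thm:main}, a split or complex semisimple Lie algebra therefore admits a complex product structure if and only if all its simple ideals are of type $A_{2n}$.
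\end{remark}

\section{Existence of a left-invariant hypercomplex structure on $\SL(4k+1,\R)$}

In this section we treat the real forms of type $A_{2n}$ and deduce the classification. The complex structures in the next proposition are modelled on those of \cite[Section 4]{AGT}. The new point is that three of them can be chosen to anticommute on the real Lie algebra itself. We regard the zero Lie algebra as hypercomplex.

\begin{proposition}\label{prop:step}
Let $m,k\geq1$. If $\fsl(m,\R)$ admits a hypercomplex structure, then so does $\fsl(m+4k,\R)$.
\end{proposition}

\begin{proof}
Let $V=U\oplus W$, where $U=\HH^k$ and $W=\R^m$. Let $\{I_\alpha\}$ be the action of the quaternion units on $U$, and let $\{J^W_\alpha\}$ be a hypercomplex structure on $\fsl(W)$. We identify $\fsl(V)$ with $\gl(V)/\R\Id$. As a vector space, this quotient is identified with the complement
\[
\Hom(V,U)\oplus\Hom(U,W)\oplus\fsl(W)
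\]
of $\R\Id$ in $\gl(V)$. Define
\[
J_\alpha(X,\varphi,Z)=(I_\alpha X,\,-\varphi I_\alpha,\,J^W_\alpha Z).
\]
These endomorphisms satisfy the quaternion relations.

Fix $\alpha$. Let $F\subset U^\C$ and $\q^W\subset\fsl(W^\C)$ be the $(-i)$-eigenspaces of $I_\alpha$ and $J_\alpha^W$. The $(-i)$-eigenspace of $J_\alpha$ is
\[
\Hom(V^\C,F)\oplus\Hom(U^\C/F,W^\C)\oplus\q^W.
\]
Inside the stabilizer of $F$ in $\gl(V^\C)$, this is the full preimage of the subalgebra $\q^W\ltimes\Hom(U^\C/F,W^\C)$ of $\gl(V^\C/F)$. So it is a subalgebra of $\gl(V^\C)$, and its image in $\gl(V^\C)/\C\Id$ is a subalgebra as well. Thus $J_\alpha$ is integrable.
\end{proof}

Taking $m=1$ we obtain the following result.

\begin{corollary}\label{cor:sl}
For every $k\geq1$, the group $\SL(4k+1,\R)$ admits a left-invariant hypercomplex structure.
\end{corollary}

\begin{remark}
These structures descend to the quotients of $\SL(4k+1,\R)$ by uniform lattices, which exist by \cite{Bo2}. This gives compact hypercomplex manifolds of dimension $8k(2k+1)$.
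\end{remark}

For unitary groups, Joyce's construction \cite{Joyce} works in any signature. We include the verification for completeness.

\begin{proposition}\label{prop:su}
If $p+q$ is odd, then $\su(p,q)$ admits a hypercomplex structure.
\end{proposition}

\begin{proof}
We use induction on $m=p+q$, the case $m=1$ being trivial. For $m\geq3$, write $\C^{p,q}=U\oplus W$ as an orthogonal sum, with $U$ a definite plane. Put $\zeta=i\Id_U-\frac{2i}{m-2}\Id_W$. Then
\[
\su(p,q)=(\R\zeta\oplus\su(U))\oplus\mathfrak m\oplus\su(W),
\]
where $\mathfrak m$ is the off-diagonal part. Identify $\su(U)$ with $\operatorname{Im}\HH$ and $\zeta$ with $1\in\HH$. For a unit $a\in\operatorname{Im}\HH$, let $J_a$ act by left multiplication on $\HH$, by $\ad a$ on $\mathfrak m$, and by the structure given by induction on $\su(W)$. The quaternion relations hold on each summand.

Let $F\subset U$ be the $(-i)$-eigenline of $a$, and let $\q^W$ be the $(-i)$-eigenspace of $J_a$ in $\fsl(W)$. The $(-i)$-eigenspace of $J_a$ is $\C(\zeta+ia)\oplus\q^W\oplus\mathfrak n$, where $\mathfrak n$ is the nilradical of the stabilizer of the flag $F\subset F\oplus W$. The first two summands commute and normalize $\mathfrak n$, so this is a subalgebra.
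\end{proof}

\begin{theorem}\label{thm:class}
Let $\g_0$ be a real semisimple Lie algebra with no ideal isomorphic to $\fsl(4k+3,\R)$, $k\geq0$. Then $\g_0$ admits a hypercomplex structure if and only if each of its simple ideals is one of
\[
\su(p,q)\ \ (p+q\text{ odd}),\qquad\fsl(2n+1,\C),\qquad\fsl(4k+1,\R).
\]
Among real simple Lie algebras other than $\fsl(4k+3,\R)$ with $k\geq1$, these are exactly the hypercomplex ones.
\end{theorem}

\begin{proof}
Suppose that $\g_0$ is hypercomplex. By Theorem \ref{thm:main}, each simple ideal is either $\fsl(2n+1,\C)$ or a real form of it. The real forms are $\fsl(2n+1,\R)$ and $\su(p,q)$ with $p+q=2n+1$. This proves necessity.

Conversely, the listed algebras are hypercomplex by Proposition \ref{prop:su}, by \cite{IT,AGT} and by Corollary \ref{cor:sl}, respectively. Hence so are their direct sums. For the last assertion it remains to exclude $\fsl(3,\R)$, which is done in \cite{AGT} and again in Corollary \ref{cor:last} below.
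\end{proof}

\section{Restrictions on hypercomplex structures on $\SL(4k+3,\R)$}\label{sec:last}

We conclude with a parity obstruction, which takes the real structure into account. Suppose that $\fsl(m,\R)$, $m\geq2$, has a hypercomplex structure, with pencil $\{\q_t\}$. For dimension reasons $m=2n+1$ is odd. Put $V=\C^m$.

\begin{proposition}\label{prop:parity}
Let $j\leq n$ be odd. Then only finitely many $\q_t$ preserve both a subspace of dimension $j$ and a subspace of codimension $j$ in $V$.
\end{proposition}

\begin{proof}
Since Grassmannians are projective, the set of such $t$ is Zariski closed. Assume that it is all of $\PP^1$.

Let $t\neq s$. Let $F$ be $\q_t$-invariant of dimension $j$, and let $F'$ be $\q_s$-invariant of codimension $j$. The determinant of $g\colon F\to V/F'$ is a semi-invariant function of $g\in\SL(m,\C)$. By Lemma \ref{lem:semi}, it does not vanish at $g=1$, so $V=F\oplus F'$. It is a prime element, since its type is a fundamental weight.

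Suppose there were two choices of $F$ and two choices of $F'$. They would give four non-proportional primes $f_{ab}$, $a,b\in\{1,2\}$. The semi-invariants $f_{11}f_{22}$ and $f_{12}f_{21}$ would have the same characters, and so would be proportional, contradicting unique factorization. Hence either $F$ is unique for all but at most one $t$, or $F'$ is unique for every $s$. Applying the automorphism $X\mapsto-X^t$ if necessary, we may assume that $F$ is unique for all but at most one $t$.

We obtain a subbundle $\{F_t\}$ of the trivial bundle $V\times\PP^1$, of degree $-d$ say, such that $F_t$ is $\q_t$-invariant and $\overline{F_t}=F_{t^*}$. In the Pl\"ucker embedding, a general real hyperplane cuts this curve in a divisor of degree $d$ that is invariant under $t\mapsto t^*$. As this involution has no fixed points, $d$ is even. We will reach a contradiction by showing that $d=j$.

If a vector $y\neq0$ lay in every $F_t$, then $V=\g y\subset F_t+F_s$, which is impossible because $2j<m$. So the bundle has no trivial summand, and $d\geq j$.

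Now fix $s\in\C$ and a $\q_s$-invariant subspace $F'$ of codimension $j$. The determinant of $F_t\to V/F'$ vanishes only at $t=s$, so it vanishes there to order $d$. At $t=s$ this map has kernel $K=F_s\cap F'$ and cokernel $C=V/(F_s+F')$. Let $D\colon K\to C$ be its derivative: $Dy$ is the class of $\dot y(s)$, for any local section $y(t)\in F_t$ with $y(s)=y$.

For $e\in E$, put $X=e\otimes(1,s)$ and $X'=e\otimes(0,1)$, so that $X+(t-s)X'\in\q_t$. Differentiating the section $(X+(t-s)X')y(t)$ of $F_t$ shows that $X'$ induces the map $DX-XD\colon K\to C$. The natural map $\g\to\Hom(K,C)$ is onto and kills $\q_s$. Since $\g=\q_s\oplus(E\otimes(0,1))$, every element of $\Hom(K,C)$ has the form $DX-XD$. All maps of this form send $\ker D$ into $\operatorname{Im}D$. As $\dim K=\dim C$, this forces $D$ to be invertible. Hence the order of vanishing is $d=\dim K\leq j$, and $d=j$.
\end{proof}

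Following \cite{Snow,DT}, a complex structure is called \emph{regular} if its $(-i)$-eigenspace is normalized by a $\sigma$-stable Cartan subalgebra.

\begin{corollary}\label{cor:last}
\leavevmode
\begin{enumerate}
\item[(i)] For any hypercomplex structure on $\fsl(m,\R)$, $m\geq 2$, only finitely many $\q_t$ are solvable.
\item[(ii)] For any hypercomplex structure on $\fsl(4k+3,\R)$, only finitely many $J_a$ are regular.
\item[(iii)] {\rm\cite{AGT}} The Lie algebra $\fsl(3,\R)$ admits no hypercomplex structure.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lie's theorem and Proposition \ref{prop:parity} with $j=1$.

For (iii), a $4$-dimensional subalgebra of $\fsl(3,\C)$ is either solvable or isomorphic to $\fsl(2,\C)\oplus\C$. In the second case Schur's lemma shows that it preserves a splitting $\C^2\oplus\C$. In both cases it preserves a line and a plane, and Proposition \ref{prop:parity} applies with $j=1$.

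For (ii), note that $n=2k+1$ is odd. So it suffices to show that the eigenspace $\q$ of a regular complex structure preserves subspaces of dimension $n$ and of codimension $n$. Let $L_i\subset V$ be the weight lines of the Cartan subalgebra. Conjugation permutes them by an involution $i\mapsto\bar i$. For $i\neq l$, write $(i,l)\in\Phi$ if $\Hom(L_l,L_i)\subset\q$. Since $\g=\q\oplus\sigma\q$, exactly one of $(i,l)$ and $(\bar i,\bar l)$ belongs to $\Phi$. Hence the involution fixes at most one index, and exactly one since $m$ is odd. Call this index $0$.

The sum $F$ of the $L_i$ with $(i,0)\in\Phi$ has dimension $n$. As $\q$ is a subalgebra, $F$ is $\q$-invariant unless $(i,0)$ and $(0,i)$ both lie in $\Phi$ for some $i$. Suppose that they do. One of $(\bar i,i)$ and $(i,\bar i)$ lies in $\Phi$, and this gives $(\bar i,0)\in\Phi$ or $(0,\bar i)\in\Phi$. Both are impossible, so $F$ is invariant. The same argument in $V^*$ gives an invariant subspace of codimension $n$.
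\end{proof}

\begin{remark}
Whether $\fsl(4k+3,\R)$ is hypercomplex for some $k\geq1$ remains open. By Proposition \ref{prop:step}, a positive answer for one $k$ would imply a positive answer for all larger $k$.

The restriction on the ideals in Theorem \ref{thm:class} cannot be removed by passing to simple ideals, since an ideal of a hypercomplex reductive Lie algebra need not be hypercomplex. Indeed, $(\GL(3,\R)\times\HH^*)/\R^*$ acts simply transitively on the open set of $\R$-linearly independent triples in $\HH^3$, with $\HH^*$ acting by left multiplication. This action commutes with right multiplication by $\HH$. Hence $\fsl(3,\R)\oplus\gl(1,\HH)$ is hypercomplex, although $\fsl(3,\R)$ is not.
\end{remark}

\end{document}
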